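\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[No entropy gap for virtually free groups]{A short proof that
  virtually free groups have no entropy gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Hartman and Tamuz proved that a finitely generated virtually free
  group has no Furstenberg entropy gap for any generating measure of
  finite first moment. We give a short, self-contained proof.

  Unless it is virtually cyclic, such a group acts on finite unions of
  circles with no invariant probability measure and with orbits of
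  arbitrarily small exponential growth rate. The first property makes
  the entropy of every stationary measure positive, and the second
  makes it small.
\end{abstract}

\maketitle

\section{Introduction}

Consider a countable group $G$ and a probability measure $\mu$ that is
{\em generating}, meaning that its support generates $G$ as a
semigroup. An action of $G$ on a probability space $(X,\nu)$ is {\em
  stationary} when $\nu$ is the $\mu$-average of its translates
$g\nu$. Its {\em Furstenberg entropy}~\cite{furstenberg},
\begin{align*}
  h_\mu(X,\nu) = \sum_{g \in G}\mu(g)\int_X\log\frac{dg\nu}{d\nu}\,dg\nu,
\end{align*}
measures how far $\nu$ is from being invariant. We are concerned with
how small this number can be without vanishing.

\begin{definition*}
  The pair $(G,\mu)$ has an {\em entropy gap} if some stationary space
  has positive entropy and, for some $\eps>0$, no ergodic stationary
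  space has entropy in $(0,\eps]$. The group $G$ has an {\em entropy
    gap} if this is so for all generating $\mu$ of finite Shannon
  entropy.
\end{definition*}

Property (T) forces a gap, by a theorem of Nevo~\cite{nevo}. In the
opposite direction, Hartman and Tamuz~\cite{ht} proved the following.

\begin{maintheorem}
  \label{thm:main}
  If $G$ is finitely generated and virtually free, and $\mu$ is a
  generating measure of finite first moment, then $(G,\mu)$ has no
  entropy gap. Consequently, neither does $G$.
\end{maintheorem}

Their proof builds bundles of Poisson boundaries over invariant random
subgroups of a lamplighter group, and transfers these to $G$ by means
of hitting measures and an Abramov formula. The proof given here uses
none of these tools. We write down an action of $G$ on finitely many
circles, and take {\em any} ergodic stationary measure on it. The
entropy is positive because the action has no invariant measure. It is
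small because the orbits grow slowly, and this step needs only
Jensen's inequality. Both properties of the action are independent of
$\mu$, and both survive induction from a finite index subgroup, so the
random walk never has to be transferred from one group to another.

The argument gives a slightly more general and quantitative statement,
in which $F_2$ denotes the free group of rank two.

\begin{maintheorem}
  \label{thm:large}
  Suppose that $G$ is finitely generated and that some finite index
  subgroup of $G$ maps onto $F_2$. Then there are a constant $c$ and
  compact $G$-spaces $X_1,X_2,\ldots$ with the following property. For
  every generating measure $\mu$ with first moment $L<\infty$, each
  $X_n$ carries an ergodic stationary measure $\nu$, and every such
  measure satisfies
  \begin{align*}
    0 < h_\mu(X_n,\nu) \le (1+L)\,\frac{\log (cn^2)}{n}.
  \end{align*}
\end{maintheorem}

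\subsection{Related results}

Bowen~\cite{bowen} realized every possible entropy value for the simple
random walk on a free group. Stationary spaces that fiber over a finite
set appear in his paper, as does the idea of lowering entropy by
spreading out the branch points of a Schreier graph. On free groups,
Hartman and Yadin~\cite{hy} realize an interval $[0,\delta]$ for every
generating measure of finite entropy, and Brieussel and Zheng~\cite{bz}
realize all possible values when the logarithmic moment is also finite.
Ron-George and Yadin~\cite{ry} realize all possible values on virtually
free groups, for symmetric measures of finite second moment. These
works rely on Poisson bundles, and we do not recover their results on
intervals of values.

The closest argument to ours is that of Tamuz and Zheng~\cite{tz}. For
a measure of finite first moment on a free group, they find
non-amenable quotient groups of arbitrarily small random walk
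entropy. They place the two factors of a free product at distant
vertices of a finite Schreier graph of the Fabrykowski--Gupta group,
and exploit the intermediate growth of that group. We borrow this
device of two distant sites, which was used earlier on a cycle by
Brieussel~\cite{brieussel} to control the speed of random walks. Our
simplification is to bound the growth of {\em orbits} rather than that
of a quotient group. A cycle then suffices, and no group of
intermediate growth is needed.

That slow growth forces small entropy is also an old principle. Our
Proposition~\ref{prop:growth} is a version, for actions, of the
fundamental inequality of Guivarc'h~\cite{guivarch}. For results of the
same kind see Kaimanovich~\cite{kaimanovich} on foliations, and
Benjamini and Curien~\cite{bc} on stationary random graphs. We prove the
version that we need from scratch.

\medskip

Section~\ref{sec:prelim} recalls some standard facts, with their
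proofs. Section~\ref{sec:growth} bounds entropy in terms of orbit
growth. Section~\ref{sec:main} constructs the actions and proves both
theorems.

\section{Preliminaries and notation}
\label{sec:prelim}

\subsection{Random walks on groups}

From now on $G$ has a fixed finite symmetric generating set $S$, with
word length $|g|$ and balls $B_r=\{g : |g|\le r\}$. The measure $\mu$
is generating, and its {\em first moment} $L=\sum_g\mu(g)|g|$ is
finite. By the triangle inequality, the convolution power $\mu^n$ has
first moment at most $nL$.

\subsection{Stationary spaces}
\label{sec:stationary}

A {\em stationary space} is a standard Borel $G$-space $X$ with a
probability measure $\nu$ such that $\sum_g\mu(g)g\nu=\nu$. It is {\em
  ergodic} if all invariant Borel sets are null or conull. A stationary
measure is also stationary for each $\mu^n$, and every $g$ lies in the
support of some $\mu^n$. Hence all the measures $g\nu$ are equivalent.
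Writing $\rho_g=dg\nu/d\nu$, we have for each $n\ge1$
\begin{align}
  \label{eq:stationary}
  \sum_{g\in G}\mu^n(g)\rho_g(y)=1 \qquad\text{for $\nu$-almost every $y$.}
\end{align}

By a {\em compact $G$-space} we mean a non-empty compact metrizable
space on which $G$ acts by homeomorphisms. Such a space always carries
an ergodic stationary measure. Indeed, its stationary measures form a
compact convex set, which is non-empty by the Markov--Kakutani theorem
and has an extreme point by the Krein--Milman theorem. An extreme point
is ergodic, since conditioning on an invariant set preserves
stationarity.

\subsection{Furstenberg entropy}
\label{sec:entropy}

The entropy is the $\mu$-average of the Kullback--Leibler divergences
$D(g\nu\|\nu)$. If it vanishes then $g\nu=\nu$ for all $g$ in the
support of $\mu$, and so $\nu$ is $G$-invariant.

We will also use the well known identity (see~\cite{kv})
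\begin{align}
  \label{eq:additive}
  n\,h_\mu(X,\nu)=\sum_{g\in G}\mu^n(g)\int_X\log\rho_g(gx)\,d\nu(x).
\end{align}
For $n=1$ this is the definition. For the inductive step, take
independent $u\sim\mu$, $g\sim\mu^n$ and $x\sim\nu$, and note that
$gx\sim\nu$. Now take logarithms and expectations in the chain rule
$\rho_{ug}(ugx)=\rho_u(ugx)\,\rho_g(gx)$. The negative parts of the
logarithms are integrable, because $\int\rho_g(gx)^{-1}d\nu(x)=1$ for
every $g$.

\section{Small entropy for actions of slow growth}
\label{sec:growth}

For an action of $G$ on $X$, let
\begin{align*}
  V_G(X,r)=\max_{x\in X}|B_rx|
\end{align*}
be the largest number of points that can be reached from a single point
by words of length at most $r$. Since $B_{kr}=(B_r)^k$, we have
$V_G(X,kr)\le V_G(X,r)^k$ for positive integers $k$ and $r$.

\begin{proposition}
  \label{prop:growth}
  For every stationary space $(X,\nu)$ and every $n\ge1$,
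  \begin{align*}
    h_\mu(X,\nu)\le(1+L)\,\frac{\log \big(2V_G(X,n)\big)}{n}.
  \end{align*}
\end{proposition}

\begin{proof}
  Write $V=V_G(X,n)$. Because $G$ is countable and preserves null sets,
  almost every $x$ has the property that Eq.~\ref{eq:stationary} holds
  at all points of its orbit. For such an $x$ and any $k\ge1$, sorting
  the elements $g$ by the value $y=gx$ gives
  \begin{align*}
    \sum_{g\in B_{kn}}\mu^n(g)\rho_g(gx)
    \le\sum_{y\in B_{kn}x}\;\sum_{g\in G}\mu^n(g)\rho_g(y)
    =|B_{kn}x|\le V^k.
  \end{align*}
  Put $k(g)=1+\lfloor|g|/n\rfloor$, so that $g\in B_{k(g)n}$. Then for
  almost every $x$
  \begin{align*}
    \sum_{g\in G}\mu^n(g)\,\frac{\rho_g(gx)}{(2V)^{k(g)}}
    \le\sum_{k\ge1}\frac{V^k}{(2V)^k}=1.
  \end{align*}
  By Jensen's inequality, the logarithm of $\rho_g(gx)/(2V)^{k(g)}$ has
  non-positive mean with respect to $\mu^n\times\nu$. In view of
  Eq.~\ref{eq:additive}, this says that
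  \begin{align*}
    n\,h_\mu(X,\nu)\le\log(2V)\sum_{g\in G}\mu^n(g)k(g).
  \end{align*}
  The last sum is at most $1+L$, as $\mu^n$ has first moment at most
  $nL$.
\end{proof}

\section{No entropy gap for virtually free groups}
\label{sec:main}

It remains to find compact $G$-spaces with slowly growing orbits and no
invariant probability measure. We do this for $F_2$, and then lift the
result to $G$.

\subsection{Slow actions of the free group}

Word length in $F_2$ is taken with respect to a free basis $a,b$.

\begin{lemma}
  \label{lem:free}
  For each $N\ge1$ there is a compact $F_2$-space $Y_N$ with no
  invariant probability measure and with $V_{F_2}(Y_N,N)\le 8N^2$.
\end{lemma}

\begin{proof}
  Let $Y=\R\cup\{\infty\}$ be the circle. No probability measure on $Y$
  is invariant under both $y\mapsto y+1$ and $y\mapsto1/y$: the first
  map preserves only the point mass at $\infty$, and the second moves
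  it. Let $F_2$ act on $Y_N=(\Z/2N\Z)\times Y$ by
  \begin{align*}
    a(j,y)=(j+1,y),\qquad
    b(j,y)=
    \begin{cases}
      (j,\,y+1)&\text{if $j=0$,}\\
      (j,\,1/y)&\text{if $j=N$,}\\
      (j,\,y)&\text{otherwise.}
    \end{cases}
  \end{align*}

  An $a$-invariant probability measure is the product of the uniform
  measure on $\Z/2N\Z$ with a probability measure $\eta$ on $Y$. If it
  were also $b$-invariant, then $\eta$ would be invariant under both
  maps above, which is impossible.

  Now apply a word of length at most $N$ to $(j,y)$, one letter at a
  time. Travelling between the circles $j=0$ and $j=N$ takes at least
  $N$ letters, so the word cannot apply $b^{\pm1}$ on both of them. The
  second coordinate therefore ends up in
  $\{y+i : i\in\Z,\ |i|\le N\}\cup\{1/y\}$. This leaves at most
  $2N(2N+2)\le8N^2$ possible endpoints.
\end{proof}

\subsection{Lifting from finite index subgroups}

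We use the ordinary induced action.

\begin{lemma}
  \label{lem:lift}
  Let $\Gamma\le G$ have finite index, and let $\varphi:\Gamma\to F_2$
  be a surjective homomorphism. There are a constant $c_0$ and compact
  $G$-spaces $X_n$, $n\ge1$, with no invariant probability measure and
  with $V_G(X_n,n)\le c_0n^2$.
\end{lemma}

\begin{proof}
  Choose a set $T\ni e$ of representatives for $G/\Gamma$. Given
  $g\in G$ and $t\in T$, write $gt=t'\gamma$ with $t'\in T$ and
  $\gamma\in\Gamma$. For any $N$, the formula
  \begin{align*}
    g(t,z)=(t',\varphi(\gamma)z)
  \end{align*}
  makes $T\times Y_N$ a compact $G$-space. Let $C\ge1$ be an integer
  that bounds the length of $\varphi(\gamma)$ for the finitely many
  pairs $(g,t)\in S\times T$, and set $X_n=T\times Y_{Cn}$.

  An element of $B_n$ moves the second coordinate of any given point by
  an element of $F_2$ of length at most $Cn$. So
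  $V_G(X_n,n)\le|T|\cdot8(Cn)^2$, by Lemma~\ref{lem:free}.

  Since $t(e,z)=(t,z)$, an invariant probability measure on $X_n$ would
  give mass $1/|T|$ to $\{e\}\times Y_{Cn}$. The group $\Gamma$ acts on
  this set through the surjection $\varphi$. The normalized restriction
  would thus be an $F_2$-invariant probability measure on $Y_{Cn}$,
  contrary to Lemma~\ref{lem:free}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
  Take $X_n$ from Lemma~\ref{lem:lift}. It carries an ergodic
  stationary measure (Section~\ref{sec:stationary}). No such measure is
  invariant, so each has positive entropy (Section~\ref{sec:entropy}).
  Proposition~\ref{prop:growth} gives the upper bound, with $c=2c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\Gamma$ be a free subgroup of finite index in $G$. If its rank
  is at least two then it maps onto $F_2$, and Theorem~\ref{thm:large}
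  supplies ergodic stationary spaces of arbitrarily small positive
  entropy.

  Otherwise $G$ is finite or virtually $\Z$, so that
  $V_G(X,n)\le|B_n|=O(n)$ for every $G$-space $X$. Letting $n\to\infty$
  in Proposition~\ref{prop:growth} shows that all stationary spaces
  have zero entropy. In either case $(G,\mu)$ has no entropy gap.

  The last assertion follows by taking $\mu$ finitely supported.
\end{proof}

\end{document}
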